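\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\g}{\mathrm{g}}

\begin{document}

\title[Macdonald Polynomials on the Truncation Locus]
{Orthogonality and Positivity for Macdonald Polynomials on the Truncation Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove finite discrete orthogonality relations for the Macdonald polynomials of every admissible pair of irreducible reduced root systems, at every level and on every primitive branch of the truncation relation. In particular, this removes the exception in type $E_7$ from a theorem of van Diejen and Emsiz. For nonresonant $q$ and $t$ on the unit circle we also give a criterion for the positivity of the weights. It is necessary and sufficient in type $A$, and also in the other types when $q$ avoids small neighborhoods of finitely many roots of unity.
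\end{abstract}

\maketitle

\section{Introduction}
In \cite{DE} van Diejen and Emsiz showed that the Macdonald polynomials of an admissible pair of root systems satisfy a finite system of discrete orthogonality relations when $q=\exp\bigl(\frac{2\pi \ii}{h_\g+c}\bigr)$ and $t_\alpha=q_\alpha^{\g_\alpha}$. Here the labels $\g_\alpha$ are positive, $h_\g$ is a weighted Coxeter number, and the level $c>1$ is an integer. Their theorem extends results for type $A$ \cite{DV} and for roots of unity \cite{Ki,C1}, and it complements the nonreduced case \cite{DS}. It has two limitations. For $E_7$ the levels $c=12,18,24,\ldots$ are excluded, because the explicit difference operators used in the proof do not separate the spectrum. Moreover, the parameters fill only a small part of the locus defined by the truncation relation, which reads $q^ct^h=1$ in the simply laced case.

The aim of this paper is to lift both limitations. We prove the orthogonality relations for all admissible pairs, all levels, and complex parameters on all primitive branches of the truncation locus (Theorem \ref{main:thm}). We then ask for which $q$ and $t$ on the unit circle the weights are positive (Theorem \ref{pos:thm}). The answer is expressed through the gap $\min |1-q^kt^j|$, taken over $0<k<c$ and $0<j<h$. For every root system, the weights are positive as soon as the gap exceeds $|1-t|$ or $|q-t|$. In type $A$ it also suffices that the gap exceeds $|1-q|$, and there are no other possibilities. In the remaining types the first two conditions account for all cases, once a set of $q$ of measure $O(1/c)$ is removed.

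When the labels are equal and $c$ is prime to $h$, the orthogonality for generic $q$ is in essence contained in Cherednik's theory of perfect representations \cite{C3}. That theory also gives positivity for $q$ close to $1$, and a rank-one example of a positivity arc is computed in \cite{C2}. The levels left open in \cite{DE} are not prime to $h$. In type $A$, G\"orbe and Halln\"as \cite{GH} extended \cite{DV} to the `type (i)' couplings of Feh\'er and Kluck \cite{FK}, and they raised the question of other root systems. Their parameters are those for which the gap exceeds $|1-q|$. To my knowledge, neither the other two families in their full extent nor the converse statements have appeared before.

The positivity problem is not settled completely. Outside type $A$ we do not determine the positivity set near roots of unity of small order. An example shows that the type $A$ criterion is false there (Remark \ref{G2:rem}). For unequal parameters $t_\alpha$, and for multiply laced $\hat R=R$, we establish positivity only in the domain $\g>0$.

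Section \ref{sec2} collects the required facts about Macdonald polynomials, and Section \ref{sec3} states the results. In Section \ref{sec4} the orthogonality is derived from a cubature formula. Section \ref{sec5} analyzes the signs of the weights. The converse statement for general root systems is proved in the appendix.

\section{Preliminaries}\label{sec2}
We refer to \cite{M1,M2} for Macdonald polynomials and to \cite{B} for root systems.

\subsection{Macdonald polynomials}
Let $R$ be an irreducible reduced crystallographic root system of rank $n$ spanning a Euclidean space $E$, with long roots of squared length $2$. We write $R^+$, $Q$, $P$, $P^+$, $W$, $w_0$ and $h$ for the positive roots, the root lattice, the weight lattice, the dominant weights, the Weyl group, its longest element and the Coxeter number. The dominance order on $P^+$ is denoted by $<$.

An {\em admissible pair} $(R,\hat R)$ has $\hat R=R$ or $\hat R=R^\vee$. Put $u_\alpha=\langle\alpha,\alpha\rangle/2$ in the first case and $u_\alpha=1$ in the second, so that $\hat\alpha:=u_\alpha\alpha^\vee$ runs through $\hat R$. The highest roots of $R$ and $\hat R$ are $\varphi$ and $\psi$, and $\vartheta$ is the highest short root of $R$ (equal to $\varphi$ if $R$ is simply laced).

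The parameters are a complex number $a$ and a $W$-invariant family of complex labels $b=(b_\alpha)_{\alpha\in R}$. We set
\[
a_\alpha=u_\alpha a,\qquad q=e^{2\pi\ii a},\qquad q_\alpha=e^{2\pi \ii a_\alpha},\qquad t_\alpha=e^{2\pi\ii b_\alpha}.
\]
Objects belonging to the pair $(\hat R,R)$ carry a hat, with $u_{\hat\alpha}=u_\alpha$ and $b_{\hat\alpha}=b_\alpha$.

We regard elements of $\mathbb C[P]$ as functions on $E_{\mathbb C}$ via $e^\lambda(x)=e^{2\pi\ii\langle\lambda,x\rangle}$, and we write $f^*(x)=f(-x)$. The orbit sums $m_\lambda$, $\lambda\in P^+$, form a basis of $\mathbb C[P]^W$. For $a$ and $b_\alpha$ positive imaginary, let $L(f)$ be the constant term of
\[
f\prod_{\alpha\in R}\frac{(e^\alpha;q_\alpha)_\infty}{(t_\alpha e^\alpha;q_\alpha)_\infty},
\]
normalized so that $L(1)=1$. The {\em Macdonald polynomial} $p_\lambda\in m_\lambda+\operatorname{span}\{m_\nu\mid\nu<\lambda\}$ is determined by $L(p_\lambda m_\nu^*)=0$ for $\nu<\lambda$. For $f\in\mathbb C[P]^W$, the number $L(f)$ is then the coefficient of $p_0=1$ in the expansion of $f$ in Macdonald polynomials.

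For $\lambda\in P^+$ and $\mu\in\hat P^+$ introduce the points
\[
x_\lambda=a\lambda+\tfrac12\sum_{\alpha\in R^+}b_\alpha\hat\alpha^\vee,\qquad
\hat x_\mu=a\mu+\tfrac12\sum_{\alpha\in R^+}b_\alpha\alpha^\vee .
\]
Put $\lambda_\alpha=\langle\lambda,\alpha^\vee\rangle$ and $\ell_\alpha=\langle x_0,\hat\alpha\rangle$. If $\hat\alpha=\sum n_i\hat\alpha_i$ is the expansion in simple roots, then $\ell_\alpha=\sum n_ib_{\alpha_i}$. With $[y]:=\sin\pi y$, define
\begin{subequations}\label{products}
\begin{align}
v_\lambda&=\prod_{\alpha\in R^+}\prod_{k=0}^{\lambda_\alpha-1}\frac{[\ell_\alpha+ka_\alpha+b_\alpha]}{[\ell_\alpha+ka_\alpha]},\\
\Delta(\lambda)&=\prod_{\alpha\in R^+}\prod_{k=0}^{\lambda_\alpha-1}\Phi_\alpha(\ell_\alpha+ka_\alpha),\qquad
\Phi_\alpha(y)=\frac{[y+a_\alpha][y+b_\alpha]}{[y][y+a_\alpha-b_\alpha]} .
\end{align}
\end{subequations}
The evaluation formula, the norm formula and the duality theorem \cite[(5.3.12), (5.3.4), (5.8.17), (5.3.6)]{M2} read
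\begin{subequations}\label{three}
\begin{align}
p_\lambda(\hat x_0)&=v_\lambda,\\
L(p_\lambda p_\nu^*)&=\delta_{\lambda\nu}\,v_\lambda^2/\Delta(\lambda),\label{norm}\\
\hat v_\mu\,p_\lambda(\hat x_\mu)&=v_\lambda\,\hat p_\mu(x_\lambda).\label{duality}
\end{align}
\end{subequations}

\subsection{Macdonald difference operators}
For each $f\in\mathbb C[\hat P]^W$ there is an operator $\mathcal D_f$ on $\mathbb C[P]^W$ such that
\[
\mathcal D_fp_\lambda=f(x_\lambda)p_\lambda\qquad(\lambda\in P^+),
\]
see \cite[(4.4.12), (5.3.3)]{M2}. It is the restriction of a symmetric Laurent polynomial in Cherednik's operators. Its matrix elements in the basis $m_\lambda$ are therefore Laurent polynomials in fractional powers of $q$ and $t_\alpha$, hence entire in $(a,b)$. Nothing else about these operators will be needed.

\subsection{Generic complex parameters}\label{generic:sec}
The algebra $\mathbb C[\hat P]^W$ separates the orbits of $W\ltimes\hat Q^\vee$ in $E_{\mathbb C}$. Suppose that, at some value of $(a,b)$, no $x_\nu$ with $\nu<\lambda$ lies in the orbit of $x_\lambda$. Choose $f_\nu$ with $f_\nu(x_\nu)\ne f_\nu(x_\lambda)$ there. The formula
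\[
p_\lambda=\Bigl(\prod_{\nu<\lambda}\frac{\mathcal D_{f_\nu}-f_\nu(x_\nu)}{f_\nu(x_\lambda)-f_\nu(x_\nu)}\Bigr)m_\lambda
\]
shows that $p_\lambda$ continues meromorphically to all $(a,b)$, and that it is holomorphic at the given value. We continue $L$ as the coefficient of $p_0$. Then \eqref{three} holds as a set of meromorphic identities.

\section{Main results: orthogonality and positivity}\label{sec3}
For an integer $c\geq0$ let
\[
P_c=\{\lambda\in P^+\mid\langle\lambda,\psi\rangle\le c\},\qquad
\hat P_c=\{\mu\in\hat P^+\mid\langle\mu,\varphi\rangle\le c\}.
\]
If $\lambda\in P_c$, then $u_\alpha\lambda_\alpha\le c$ for all $\alpha\in R^+$, and every $\nu<\lambda$ lies in $P_c$. The linear form
\[
h_b:=\langle x_0,\psi\rangle+b_\psi=\langle\hat x_0,\varphi\rangle+b_\varphi
\]
is read off from the tables in \cite{B}, which also show that the two expressions agree. It equals $hb_\varphi$ for simply laced $R$. For $B_n$, $C_n$, $F_4$ and $G_2$ it equals, respectively,
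\[
(2n-2)b_\varphi+2b_\vartheta,\quad 2b_\varphi+(2n-2)b_\vartheta,\quad 6b_\varphi+6b_\vartheta,\quad 3b_\varphi+3b_\vartheta .
\]
Let $h_0$ be the greatest common divisor of its coefficients, so $h_0$ divides $h$. The truncation locus is the union of the hyperplanes
\[
\mathcal H_r=\{(a,b)\mid ca+h_b=r\}\qquad(r\in\mathbb Z).
\]
We call the branch $\mathcal H_r$ {\em primitive} if $\gcd(r,h_0)=1$.

\begin{theorem}[Discrete Orthogonality Relations]\label{main:thm}
Let $(R,\hat R)$ be any admissible pair, let $c\ge0$, and let $\mathcal H_r$ be primitive.

(i) For $\lambda\in P_c$ and $\mu\in\hat P_c$, the polynomials $P_\lambda:=p_\lambda/v_\lambda$ and the weights $\Delta(\lambda)$, $\hat\Delta(\mu)$ restrict to meromorphic functions on $\mathcal H_r$. On $\mathcal H_r$ one has
\begin{subequations}\label{ort}
\begin{align}
\sum_{\mu\in\hat P_c}P_\lambda(\hat x_\mu)P_\nu(-\hat x_\mu)\hat\Delta(\mu)&=\delta_{\lambda\nu}\frac{\mathcal N_0}{\Delta(\lambda)}&&(\lambda,\nu\in P_c),\label{ort1}\\
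\sum_{\lambda\in P_c}P_\lambda(\hat x_\mu)P_\lambda(-\hat x_{\tilde\mu})\Delta(\lambda)&=\delta_{\mu\tilde\mu}\frac{\mathcal N_0}{\hat\Delta(\mu)}&&(\mu,\tilde\mu\in\hat P_c),\label{ort2}
\end{align}
\end{subequations}
where $\mathcal N_0=\sum_{\lambda\in P_c}\Delta(\lambda)=\sum_{\mu\in\hat P_c}\hat\Delta(\mu)\not\equiv0$.

(ii) Consider a point of $\mathcal H_r$ at which the scalars $v_\lambda$, $\Delta(\lambda)$, $\hat\Delta(\mu)$ ($\lambda\in P_c$, $\mu\in\hat P_c$) and $\mathcal N_0$ are holomorphic and nonzero. Then the $P_\lambda$ are holomorphic on $\mathcal H_r$ near this point, and the relations \eqref{ort} hold there.

(iii) If this point is real, then $P_\lambda(-\hat x_\mu)=\overline{P_\lambda(\hat x_\mu)}$. If moreover $\Delta>0$ on $P_c$, then $\hat\Delta>0$ on $\hat P_c$, and the matrix
\[
S_{\lambda\mu}=\bigl(\Delta(\lambda)\hat\Delta(\mu)/\mathcal N_0\bigr)^{1/2}P_\lambda(\hat x_\mu)
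\]
is unitary.
\end{theorem}

A product formula for $\mathcal N_0$ is given in Section \ref{mass:sec}. Let $h_\g$ be the value of $h_b$ at $b_\alpha=u_\alpha\g_\alpha$. The family studied in \cite{DE} is
\begin{equation}\label{principal}
a=1/(c+h_\g),\qquad b_\alpha=\g_\alpha a_\alpha ,
\end{equation}
and it lies on $\mathcal H_1$.

\begin{corollary}[Positive Labels]\label{DE:cor}
Take the parameters \eqref{principal} with $\g>0$. For every admissible pair and every $c\ge0$, including $R=E_7$ with $6\mid c$, the $P_\lambda$ ($\lambda\in P_c$) are analytic in $\g$, the weights are positive, and $S$ is unitary.
\end{corollary}

We now turn to positivity on the other branches. Take $\hat R=R^\vee$ and a single label $b_\alpha=b$, so $t_\alpha=t$; this is no restriction when $R$ is simply laced. Let $c\geq2$, and let $a,b$ be real with $r=ca+hb\in\mathbb Z$. We call $(q,t)$ {\em nonresonant} if
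\begin{equation}\label{nonres}
q^kt^j\ne1\qquad\text{for } 0\le k\le c,\ 0\le j\le h,\ (k,j)\ne(0,0),(c,h).
\end{equation}
Then none of the sines in \eqref{products} vanishes for $\lambda\in P_c$, and the same holds for the dual products. The weights depend only on $(q,t)$. Nonresonance gives $\gcd(r,c,h)=1$, so after shifting $a$ by an integer we have $\gcd(r,h)=1$. Hence Theorem \ref{main:thm}(iii) applies whenever $\Delta>0$ on $P_c$.

Write $\|y\|$ for the distance from $y\in\mathbb R$ to $\mathbb Z$, and define the {\em gap}
\[
\gamma=\min\{\|ka+jb\|\mid 0<k<c,\ 0<j<h\}.
\]

\begin{theorem}[Positivity]\label{pos:thm}
Let $(q,t)$ be nonresonant.

(i) For every $R$, one has $\Delta>0$ on $P_c$ if
\begin{equation}\label{gap}
\gamma>\min(\|b\|,\|a-b\|).
\end{equation}

(ii) For $R$ of type $A$, one has $\Delta>0$ on $P_c$ if and only if
\[
\gamma>\min(\|a\|,\|b\|,\|a-b\|).
\]

(iii) For every $R$ there is an integer $C=C(R)$ with the following property. If
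\begin{equation}\label{minor}
\|da\|>C/c\qquad\text{for } d=1,\ldots,C,
\end{equation}
then $\Delta>0$ on $P_c$ if and only if \eqref{gap} holds.
\end{theorem}

Condition \eqref{minor} removes from $\mathbb R/\mathbb Z$ a set of measure at most $2C^2/c$.

\begin{corollary}[Negative Labels]\label{neg:cor}
Let $\hat R=R^\vee$ and $c\ge2$, and take the parameters \eqref{principal} with $\g$ constant. Then the weights are positive and $S$ is unitary for all nonzero $\g>-1/h$. For $c\ge4$ this bound is sharp: $\Delta(\vartheta)<0$ when $\g$ is slightly smaller than $-1/h$.
\end{corollary}

The threshold $-1/h$ is familiar from the unitarity problem for rational Cherednik algebras \cite{ES}.

\begin{remark}
Primitivity cannot be omitted from Theorem \ref{main:thm}. For $R=A_1$ and $r$ even, one has $\hat x_\mu+\hat x_{c\omega_1-\mu}\in Q^\vee$, where $\omega_1$ is the fundamental weight. The matrix $[p_\lambda(\hat x_\mu)]$ then has repeated columns whenever $c>0$.
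\end{remark}

\begin{remark}\label{farey:rem}
The inequalities in Theorem \ref{pos:thm} describe three families of arcs. Choose $|b|\le\frac12$. Then $\gamma>\|b\|$ says that, for $0<k<c$, no integer lies between $ka$ and $ka+hb=r-(c-k)a$. This interval contains $kr/c$. The condition therefore means that $\gcd(r,c)=1$ and that $a$ lies between the two neighbors of $r/c$ among the fractions with denominator at most $c$.

Interchanging $(a,c)$ and $(b,h)$ gives the description of $\gamma>\|a\|$. These are the type (i) intervals of \cite{FK,GH}, in the Farey form given in \cite{FD}. Finally, $\gamma>\|a-b\|$ holds on an arc around every point where $q=t$ is a primitive $(c+h)$-th root of unity.
\end{remark}

\section{Analyticity and Orthogonality}\label{sec4}
Throughout this section $\mathcal H_r$ is primitive. The lemmas apply equally to $(\hat R,R)$, which has the same hyperplanes $\mathcal H_r$.

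\subsection{Meromorphy}
Every sine in \eqref{products} has an argument $\ell+ka_\alpha$ of one of three kinds:
\begin{equation}\label{kinds}
\begin{aligned}
\ell&=\ell_\alpha,&&0\le k\le\lambda_\alpha;\\
\ell&=\ell_\alpha+b_\alpha,&&0\le k<\lambda_\alpha;\\
\ell&=\ell_\alpha-b_\alpha,&&0<k\le\lambda_\alpha .
\end{aligned}
\end{equation}
The second kind occurs only in numerators. We order linear forms in the labels coefficientwise by $\preceq$.

\begin{lemma}[Height Bounds]\label{height:lem}
The forms in \eqref{kinds} satisfy $0\preceq\ell\preceq h_b$. One has $\ell=0$ only for the third kind, and $\ell=h_b$ only for the second kind with $\hat\alpha=\psi$. If $\ell\ne0,h_b$, then $\ell$ is not identically equal to an integer on the set $\{h_b=r\}$.
\end{lemma}
\begin{proof}
The support of a root contains a simple root of the same length, and $\psi$ is the highest root. Hence $b_\alpha\preceq\ell_\alpha\preceq h_b-b_\psi$. This settles the bounds for the first and third kinds.

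If $\hat\alpha$ is long, then $b_\alpha=b_\psi$. So $\ell_\alpha+b_\alpha\preceq h_b$, with equality only for $\hat\alpha=\psi$. If $\hat\alpha$ is shorter than $\psi$, it lies below the highest short root $\psi'$ of $\hat R$. Since $\psi-\psi'$ is a short positive root, $\psi-\hat\alpha$ contains a short simple root. Thus $\ell_\alpha+b_\alpha\preceq h_b-b_\psi$.

Finally, let $\ell\ne0,h_b$ be constant on $\{h_b=r\}$. Then $\ell=\tau h_b$ with $0<\tau<1$ and $\tau h_0\in\mathbb Z$. The constant value $\tau r$ is not an integer, because $\gcd(r,h_0)=1$.
\end{proof}

We say that a statement holds at {\em generic} points of $\mathcal H_r$ if it holds outside countably many proper affine subspaces.

\begin{lemma}[Truncation]\label{trunc:lem}
At a generic point of $\mathcal H_r$, no denominator in \eqref{products} vanishes. Both $v_\lambda$ and $\Delta(\lambda)$ are nonzero for $\lambda\in P_c$, and both vanish for $\lambda\in P^+\setminus P_c$.
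\end{lemma}
\begin{proof}
We determine which arguments $\ell+ka_\alpha$ are identically integral on $\mathcal H_r$. If $\ell\ne0,h_b$, this does not happen, as one sees by setting $a=0$ and using Lemma \ref{height:lem}. If $\ell=0$, then $k>0$ and the argument is not constant. If $\ell=h_b$, then $\hat\alpha=\psi$ and the argument is $r+(k-c)a$, which is constant exactly for $k=c$. This last factor occurs, in the numerators, precisely when $\langle\lambda,\psi\rangle>c$.
\end{proof}

\begin{lemma}[Simple Spectrum]\label{simple:lem}
At a generic point of $\mathcal H_r$, the points $x_\lambda$ ($\lambda\in P^+$) lie in distinct orbits of $W\ltimes\hat Q^\vee$.
\end{lemma}
\begin{proof}
There are only countably many relations $wx_\lambda=x_\nu+\xi$ with $w\in W$, $\xi\in\hat Q^\vee$ and $\lambda\neq\nu$. It suffices to show that none holds identically on $\mathcal H_r$. Suppose that one does.

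By Lemma \ref{height:lem}, there is a real point of $\mathcal H_r$ with $a=0$ and $\ell_\alpha\notin\mathbb Z$ for all $\alpha\in R^+$. At this point $x_\lambda=x_\nu=x_0$ lies in an open alcove of $W\ltimes\hat Q^\vee$, so its stabilizer is trivial. Hence $w=1$ and $\xi=0$. The relation becomes $a(\lambda-\nu)\equiv0$, which is false.
\end{proof}

By Section \ref{generic:sec}, {\em all} polynomials $p_\lambda$ and $\hat p_\mu$ are holomorphic at a generic point of $\mathcal H_r$, including those of level greater than $c$.

\subsection{Orthogonality}
The next proposition replaces the self-adjointness argument of \cite{DE}. Its mechanism is that of Gaussian cubature, cf. \cite{MP} for Weyl characters. The idea of dividing out the polynomials with vanishing principal specialization is taken from Cherednik \cite{C1,C3}.

\begin{proposition}[Cubature]\label{cub:prp}
One has $|P_c|=|\hat P_c|$. At a generic point of $\mathcal H_r$, the matrix $[P_\lambda(\hat x_\mu)]_{\lambda\in P_c,\mu\in\hat P_c}$ is invertible, and there are numbers $z_\mu$ such that
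\[
L(f)=\sum_{\mu\in\hat P_c}z_\mu f(\hat x_\mu)\qquad\text{for all }f\in\mathbb C[P]^W .
\]
\end{proposition}
\begin{proof}
Let $I=\operatorname{span}\{p_\lambda\mid\lambda\notin P_c\}$, a subspace of codimension $|P_c|$. For $\lambda\notin P_c$ and $\mu\in\hat P_c$, Lemma \ref{trunc:lem} gives $v_\lambda=0$ and $\hat v_\mu\ne0$. So $p_\lambda(\hat x_\mu)=0$ by \eqref{duality}. Evaluation at the nodes $\hat x_\mu$ therefore defines a map
\[
\mathbb C[P]^W/I\to\mathbb C^{\hat P_c}.
\]
By the dual of Lemma \ref{simple:lem}, the algebra $\mathbb C[P]^W$ separates the nodes, so this map is onto. Thus $|P_c|\ge|\hat P_c|$. By symmetry equality holds, and the map is bijective. Since $L$ is the coefficient of $p_0$, it vanishes on $I$, and so it factors through the evaluation map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:thm}(i)]
The meromorphy has been shown, so it suffices to work at a generic point. Apply Proposition \ref{cub:prp} to $P_\lambda P_\nu^*$ and use \eqref{norm}:
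\begin{equation}\label{step1}
\sum_{\mu\in\hat P_c}z_\mu P_\lambda(\hat x_\mu)P_\nu(-\hat x_\mu)=\delta_{\lambda\nu}/\Delta(\lambda).
\end{equation}
A right inverse of a square matrix is also a left inverse. Hence
\begin{equation}\label{step2}
z_\mu\sum_{\lambda\in P_c}\Delta(\lambda)P_\lambda(\hat x_\mu)P_\lambda(-\hat x_{\tilde\mu})=\delta_{\mu\tilde\mu},
\end{equation}
and in particular $z_\mu\ne0$. Take $\tilde\mu=0$. Since $-\hat x_0=w_0\hat x_0$, we have $P_\lambda(-\hat x_0)=1$, and therefore
\begin{equation}\label{step3}
\sum_{\lambda\in P_c}z_0\Delta(\lambda)P_\lambda(\hat x_\mu)=\delta_{\mu0}.
\end{equation}
On the other hand, apply the cubature formula of the pair $(\hat R,R)$ to $\hat P_\mu$. By \eqref{duality} it gives $\sum_\lambda\hat z_\lambda P_\lambda(\hat x_\mu)=\delta_{\mu0}$. The matrix $[P_\lambda(\hat x_\mu)]$ is invertible, so $\hat z_\lambda=z_0\Delta(\lambda)$.

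In particular $\hat z_0=z_0$, and by symmetry $z_\mu=z_0\hat\Delta(\mu)$. The case $\mu=0$ of \eqref{step3} and its dual give $1/z_0=\sum\Delta(\lambda)=\sum\hat\Delta(\mu)$. Now \eqref{step1} and \eqref{step2} become \eqref{ort}.
\end{proof}

\subsection{Analyticity}
\begin{proof}[Proof of Theorem \ref{main:thm}(ii), (iii)]
We use the Gram--Schmidt argument of \cite{DE}. Put
\[
(f,g)=\sum_{\mu\in\hat P_c}f(\hat x_\mu)g(-\hat x_\mu)\hat\Delta(\mu).
\]
Triangularity and \eqref{ort1} give the meromorphic identity
\begin{equation}\label{GS}
p_\lambda=m_\lambda-\sum_{\nu<\lambda}\frac{\Delta(\nu)}{\mathcal N_0v_\nu^2}\,(m_\lambda,p_\nu)\,p_\nu\qquad(\lambda\in P_c)
\end{equation}
on $\mathcal H_r$. Part (ii) follows by induction on the dominance order.

The involution $\mu\mapsto-w_0\mu$ preserves $\hat P_c$ and $\hat\Delta$, and it sends $\hat x_\mu$ to $-w_0\hat x_\mu$. So the form $(\cdot,\cdot)$ is symmetric on $\mathbb C[P]^W$. At a real point $\overline{(m_\lambda,m_\nu)}=(m_\nu,m_\lambda)$, so these numbers are real. By \eqref{GS}, the $P_\lambda$ then have real coefficients, whence $P_\lambda(-\hat x_\mu)=\overline{P_\lambda(\hat x_\mu)}$. If $\Delta>0$, then $\mathcal N_0>0$, and \eqref{ort2} with $\mu=\tilde\mu$ shows that $\hat\Delta(\mu)>0$. The relations \eqref{ort} now say that $S$ is unitary.
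\end{proof}

\begin{proof}[Proof of Corollary \ref{DE:cor}]
Here $a$ and all $b_\alpha$ are positive, and $ca+h_b=1$. For $\lambda\in P_c$, the arguments \eqref{kinds} satisfy $0\le\ell\le h_b$ and $0\le ka_\alpha\le ca$. By Lemma \ref{height:lem}, $\ell=0$ forces $k>0$, and $\ell=h_b$ forces $k<c$. So all arguments lie in $(0,1)$. The same holds for the dual pair. All scalars in Theorem \ref{main:thm}(ii) are therefore holomorphic and positive.
\end{proof}

\subsection{Total mass of the weight function}\label{mass:sec}
The evaluation of $\mathcal N_0$ in \cite[Sec.~5.2]{DE} carries over to every primitive branch. Put $X_\alpha=e^{2\pi\ii\ell_\alpha}$ and $Y_\alpha=e^{2\pi\ii\langle\hat x_0,\alpha\rangle}$. The summation of Aomoto, Ito and Macdonald \cite{A,I,M3}, in the form recorded there, states that
\begin{equation}\label{AIM}
\sum_{\lambda\in P^+}\Delta(\lambda)=|P/Q|\prod_{\alpha\in R^+}\frac{(q_\alpha X_\alpha;q_\alpha)_\infty}{(Y_\alpha^{-1};q_\alpha)_\infty}
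\prod_{\substack{\alpha\in R^+\\ \text{not simple}}}\frac{(t_\alpha Y_\alpha^{-1};q_\alpha)_\infty}{(q_\alpha t_\alpha^{-1}X_\alpha;q_\alpha)_\infty}
\end{equation}
for $a$ positive imaginary and $|t_\alpha|>1$, provided that no denominator vanishes. For $c\geq1$, such parameters form a set of uniqueness in $\mathcal H_r$. By Lemma \ref{trunc:lem}, the left side reduces there to $\mathcal N_0$. So \eqref{AIM} evaluates $\mathcal N_0$ on $\mathcal H_r$; for $r=1$ this is the quantity tabulated in \cite{DE}.

Now take $\hat R=R^\vee$, a single label, and $\gcd(r,h)=1$. The products over heights telescope, leaving $\prod_i(qt^{e_i};q)_\infty/(t^{-e_i};q)_\infty$, where $e_1,\ldots,e_n$ are the exponents of $W$. Since $t^{-e_i}=q^ct^{h-e_i}$, and $e\mapsto h-e$ permutes the exponents, we obtain
\[
\mathcal N_0=|P/Q|\prod_{i=1}^n(qt^{e_i};q)_{c-1}.
\]
This includes $E_7$ at all levels $c\geq 1$.

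\section{Positivity}\label{sec5}
From now on we work in the setting of Theorem \ref{pos:thm}. Put
\[
e=\min(\|a\|,\|b\|,\|a-b\|),
\]
and call $(k,j)$ {\em interior} if $0<k<c$ and $0<j<h$.

\subsection{Signs of the weights}
For $(k,j)$ as in \eqref{nonres}, let $s(k,j)=\lfloor ka+jb\rfloor$. Then $[ka+jb]$ has sign $(-1)^{s(k,j)}$, and
\begin{equation}\label{mirror-s}
s(k,j)+s(c-k,h-j)=r-1 .
\end{equation}
All $\Phi_\alpha$ equal one function $\Phi$. For $0\le k<c$ and $0<j<h$, the sign of $\Phi(ka+jb)$ is $(-1)^{f(k,j)}$, where
\[
f(k,j)=s(k+1,j)+s(k,j+1)+s(k,j)+s(k+1,j-1)\in\mathbb Z/2\mathbb Z .
\]
The function $f$ does not change when $a$ or $b$ is shifted by an integer. By \eqref{mirror-s},
\begin{equation}\label{mirror-f}
f(c-1-k,h-j)=f(k,j).
\end{equation}
We have $\ell_\alpha=j_\alpha b$, where $j_\alpha$ is the height of $\alpha^\vee$. Hence $\Delta(\lambda)$ has sign $(-1)^{\sigma(\lambda)}$, with
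\[
\sigma(\lambda)=\sum_{\alpha\in R^+}F_{j_\alpha}(\lambda_\alpha),\qquad F_j(m)=\sum_{k=0}^{m-1}f(k,j).
\]

\begin{lemma}[Hexagon Rule]\label{hex:lem}
Let $(k,j)$ be interior and put $y=ka+jb$. Then $\|y\|\neq e$. If $f(k,j)=f(k-1,j)$, then $\|y\|>e$.
\end{lemma}
\begin{proof}
In $f(k,j)+f(k-1,j)$ the two terms $s(k,j)$ cancel. What remains is the sum of $s$ over the six points $(k\pm1,j)$, $(k,j\pm1)$, $(k\pm1,j\mp1)$. Therefore $(-1)^{f(k,j)+f(k-1,j)}$ is the sign of
\[
\prod_{\epsilon\in\{a,b,a-b\}}[y+\epsilon][y-\epsilon]=\prod_{\epsilon\in\{a,b,a-b\}}\bigl([y]^2-[\epsilon]^2\bigr).
\]
This product is nonzero by \eqref{nonres}, and it is negative if $\|y\|<e$.
\end{proof}

\subsection{Sufficient conditions}
\begin{proposition}[Three Families]\label{suff:prp}
(i) If $\gamma>\|b\|$ or $\gamma>\|a-b\|$, then $f\equiv0$.

(ii) If $\gamma>\|a\|$, then $f(k,j)=f_j$ does not depend on $k$, and
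\[
\sigma(\lambda)=\langle\lambda,\eta\rangle \bmod 2,\qquad \eta=\sum_{\alpha\in R^+}f_{j_\alpha}\alpha^\vee\in Q^\vee/2Q^\vee .
\]
In type $A$ one has $\eta=0$.
\end{proposition}
\begin{proof}
Suppose that $\gamma>\|b\|$, and choose $|b|=\|b\|$. For $0<k<c$, a step $\pm b$ from an interior point crosses no integer, so $s(k,j)$ is independent of $j$. In particular $|hb|<1$. Hence $s(0,j)$ is constant for $j>0$, and by \eqref{mirror-s} so is $s(c,j)$ for $j<h$. Thus $s(k,j+1)=s(k,j)$ and $s(k+1,j)=s(k+1,j-1)$ in the definition of $f$, and $f\equiv0$.

Suppose that $\gamma>\|a-b\|$, and choose $|a-b|=\|a-b\|$. It suffices to show that $s(k+1,j)=s(k,j+1)$ for $0\le k<c$ and $0\le j<h$. This is clear if one of the two points is interior. The only other cases are $(k,j)=(0,0)$ and $(c-1,h-1)$, which are equivalent by \eqref{mirror-s}. If an integer lay between $a$ and $b$, then $\|a+b\|<|a-b|$. This is impossible, because $(1,1)$ is interior. So again $f\equiv0$.

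Suppose that $\gamma>\|a\|$, and choose $|a|=\|a\|$. The first argument, with the two coordinates interchanged, shows that $s(k,j)=s_j$ is independent of $k$ for $0\le j\le h$. Hence $f(k,j)=f_j=s_{j+1}+s_{j-1}$, which gives the formula for $\sigma$.

In type $A_{h-1}$, let $\omega_1,\ldots,\omega_{h-1}$ be the fundamental weights. The positive roots of height $j$ add up to $\omega_j+\omega_{h-j}$, and so do those of height $h-j$. Since $f_j=f_{h-j}$, these contributions to $\eta$ cancel when $j\ne h/2$. For even $h$, \eqref{mirror-s} gives $s_{h/2+1}+s_{h/2-1}=r-1=2s_{h/2}$, so $f_{h/2}=0$. Thus $\eta=0$.
\end{proof}

This proves Theorem \ref{pos:thm}(i) and the sufficiency in parts (ii) and (iii).

\subsection{Necessity in type $A$}
\begin{proof}[End of the proof of Theorem \ref{pos:thm}(ii)]
Represent the weights of $A_{h-1}$ by vectors in $\mathbb Z^h$ modulo $(1,\ldots,1)$, with standard basis $\varepsilon_1,\ldots,\varepsilon_h$. Let $(k,j)$ be interior, and let $\lambda=k(\varepsilon_1+\cdots+\varepsilon_j)$. The four weights
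\[
\lambda,\quad\lambda+\varepsilon_1,\quad\lambda+\varepsilon_{j+1},\quad\lambda+\varepsilon_1+\varepsilon_{j+1}
\]
belong to $P_c$. Add their values of $\sigma$. Every positive root other than $\varepsilon_1-\varepsilon_{j+1}$ is orthogonal to $\varepsilon_1$ or to $\varepsilon_{j+1}$, so its four terms cancel. The root $\varepsilon_1-\varepsilon_{j+1}$ has height $j$ and contributes
\[
F_j(k+1)+F_j(k-1)=f(k,j)+f(k-1,j).
\]
If $\Delta>0$ on $P_c$, this sum vanishes. Lemma \ref{hex:lem} then gives $\|ka+jb\|>e$. Hence $\gamma>e$.
\end{proof}

\subsection{Negative labels and a counterexample}
\begin{proof}[Proof of Corollary \ref{neg:cor}]
Here $ka+jb=(k+j\g)/(c+h\g)$. Let $\g>-1/h$ and $\g\neq0$. For $0<k<c$ and $0\le j\le h$ this number lies in $(0,1)$. For $k=0<j$ its absolute value lies in $(0,1)$, and the case $k=c$ follows by symmetry. So $(q,t)$ is nonresonant and $\gamma>|b|$. Theorems \ref{pos:thm}(i) and \ref{main:thm} now apply.

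Let $c\geq4$. At $\g=-1/h$, the only resonances are $(k,j)=(1,h)$ and $(c-1,0)$. As $\g$ passes this value, $s$ changes by one at these two points. They enter only $f(1,h-1)$ and $f(c-2,1)$, respectively. We have $\psi=\vartheta^\vee$, and $\langle\vartheta,\alpha^\vee\rangle\le2$ for all $\alpha$. So $f(1,h-1)$ occurs exactly once in $\sigma(\vartheta)$, and $f(c-2,1)$ does not occur. Therefore $\Delta(\vartheta)$ changes sign.
\end{proof}

\begin{remark}\label{G2:rem}
The criterion of Theorem \ref{pos:thm}(ii) does not extend to all root systems, and \eqref{minor} cannot be omitted from part (iii), even for large $c$. Take $R=G_2$, so $h=6$. Let $c$ be a positive multiple of $5$, and for small $\epsilon>0$ put
\[
b=\frac15+\epsilon,\qquad a=\frac15-\frac1{5c}-\frac{6\epsilon}c .
\]
Then $ca+6b=1+c/5$, and $(q,t)$ is nonresonant. One has $s(k,j)=\lceil(k+j)/5\rceil-1$, except at $(0,5)$ and $(c,1)$, where $s$ differs from this value by one. So $f$ is nonzero exactly at $(0,4)$, $(0,5)$, $(c-1,1)$ and $(c-1,2)$.

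The last two points never occur in $\sigma(\lambda)$, because $\lambda_\alpha\le c/2$ when $j_\alpha\le2$. There is one coroot of height $4$ and one of height $5$, and both have full support. So the first two points occur once each for every $\lambda\ne0$. Hence $\Delta>0$ on $P_c$, although $\gamma\le\|a+4b\|<\|a-b\|=e$.
\end{remark}

\appendix
\section{Necessity of the gap condition for general root systems}\label{appA}
We complete the proof of Theorem \ref{pos:thm}(iii). Assume that $\Delta>0$ on $P_c$, so that $\sigma\equiv0$. Outside type $A$, two differences no longer isolate a single root. We take many differences instead, as is customary for sums of ridge functions.

\subsection{Periodicity}
\begin{lemma}[Periodicity]\label{per:lem}
There are positive integers $M$ and $K$, depending only on $R$, such that for $c\ge K$
\[
f(k+M,j)=f(k,j)\qquad(0<j<h,\ K\le k\le cj/h).
\]
\end{lemma}
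\begin{proof}
Fix $\alpha\in R^+$ with $j_\alpha=j$, and let $N\ge|R^+|$ be a power of $2$. Distinct positive coroots are linearly independent. We can therefore choose $\nu_1,\ldots,\nu_N\in P$ with a common value $\langle\nu_i,\alpha^\vee\rangle=D>0$, such that each $\beta\in R^+\setminus\{\alpha\}$ is orthogonal to some $\nu_i$. After passing to multiples, $D$ is independent of $\alpha$. Put $M=ND$.

Suppose that all the weights $\lambda+\sum_{i\in J}\nu_i$, $J\subseteq\{1,\ldots,N\}$, lie in $P_c$, and add their values of $\sigma$. The terms with $\beta\ne\alpha$ cancel in pairs. Since $\binom Ni$ is even for $0<i<N$, what remains is
\begin{equation}\label{Fper}
F_j(\lambda_\alpha+M)=F_j(\lambda_\alpha).
\end{equation}

Let $\rho$ be the sum of the fundamental weights, and let $k$ be an integer. The map $\langle\cdot,\alpha^\vee\rangle:P\to\mathbb Z$ is onto. So there is $\lambda\in P$ with $\lambda_\alpha=k$ whose distance from $(k/j)\rho$ is bounded in terms of $R$. For $K\le k\le cj/h+1$, the point $(k/j)\rho$ has value at least $K/h$ on each simple coroot, and
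\[
c-\langle(k/j)\rho,\psi\rangle=c-(h-1)k/j\ge c/h-h .
\]
If $K$ is large enough and $c\geq K$, all the required weights therefore lie in $P_c$. Subtracting the relations \eqref{Fper} for $k$ and $k+1$ proves the lemma.
\end{proof}

\subsection{The gap away from the boundary}
Now assume \eqref{minor}, which forces $c>2C$. For $1\le d\le C$, the steps of size $\|da\|>C/c$ go once around $\mathbb R/\mathbb Z$ within $c/C+1$ steps. This gives the following property.
\begin{quote}
$(*)$ For $1\le d\le C$, any $c/C+2$ or more consecutive terms of an arithmetic progression with difference $da$ meet every arc of $\mathbb R/\mathbb Z$ that is longer than $\|da\|$.
\end{quote}
We take $C\geq\max(4M,K+h)$ so large that, for all $c>2C$, both numbers
\[
\frac{c/h-K}{4M}-1\qquad\text{and}\qquad\frac{c-2K-h-2}{K+h}-1
\]
exceed $c/C+2$. They are lower bounds for the lengths of the progressions used below.

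The function $\Phi$ has period $1$, and it has at most four zeros and poles modulo $1$. So it has a constant sign $(-1)^{f_0}$ on some open arc $A$ of length at least $1/4$. By Dirichlet's theorem there is $d\in\{M,2M,3M,4M\}$ with $\|da\|\le1/5$.

Let $K\le k\le cj/h$. By $(*)$, there is $k'\equiv k\pmod d$ in the same range such that $k'a+jb\in A$. Lemma \ref{per:lem} gives $f(k,j)=f(k',j)=f_0$. By \eqref{mirror-f}, the same value is taken for $cj/h-1\le k\le c-1-K$. Hence $f(k,j)=f_0$ for all $K\le k\le c-1-K$, and Lemma \ref{hex:lem} yields
\begin{equation}\label{bulk}
\|ka+jb\|>e\qquad(K<k<c-K,\ 0<j<h).
\end{equation}

\subsection{The gap near the boundary}
If $e=\|a\|$, then by \eqref{bulk} the points $ka+b$, $K<k<c-K$, avoid an arc of length $2\|a\|$. This contradicts $(*)$ with $d=1$. So $e=\min(\|b\|,\|a-b\|)$, and it remains to show that $\gamma>e$.

Choose $\delta\in\{0,1\}$ and shift $b$ by an integer so that $\epsilon:=b-\delta a$ satisfies $|\epsilon|=e$. Let $K+h<k<c-K$. For $0<j<h$, the bound \eqref{bulk} applies to $ka+j\epsilon=(k-\delta j)a+jb$. So no integer lies between $ka$ and $ka+h\epsilon$. In other words, the points $ka$ with $K+h<k<c-K$ avoid a fixed arc of length $he$.

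Suppose that $\gamma\le e$. By Lemma \ref{hex:lem}, there is an interior point $(k_0,j_0)$ with $\|k_0a+j_0b\|<e$. By \eqref{bulk} and the symmetry $(k,j)\mapsto(c-k,h-j)$, we may assume that $k_0\le K$. Then $d:=k_0+\delta j_0$ satisfies $1\le d\le K+h$, and
\[
\|da\|\le\|k_0a+j_0b\|+j_0e<he .
\]
Apply $(*)$ to the multiples $k$ of $d$ with $K+h<k<c-K$. Some $ka$ then lies in the arc just found, which is a contradiction. Hence $\gamma>e$, which is \eqref{gap}. \qed

\begin{thebibliography}{99}

\bibitem{A} K. Aomoto, On elliptic product formulas for Jackson integrals associated with reduced root systems, J. Algebraic Combin. \textbf{8} (1998), 115--126.

\bibitem{B} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4--6}, Hermann, Paris, 1968.

\bibitem{C1} I. Cherednik, Macdonald's evaluation conjectures and difference Fourier transform, Invent. Math. \textbf{122} (1995), 119--145.

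\bibitem{C2} I. Cherednik, One-dimensional double Hecke algebras and Gaussians, arXiv:math/0003017.

\bibitem{C3} I. Cherednik, Double affine Hecke algebras and difference Fourier transforms, Invent. Math. \textbf{152} (2003), 213--303.

\bibitem{DE} J.F. van Diejen and E. Emsiz, Orthogonality of Macdonald polynomials with unitary parameters, Math. Z. \textbf{276} (2014), 517--542; arXiv:1301.1276.

\bibitem{DS} J.F. van Diejen and J.V. Stokman, Multivariable $q$-Racah polynomials, Duke Math. J. \textbf{91} (1998), 89--136.

\bibitem{DV} J.F. van Diejen and L. Vinet, The quantum dynamics of the compactified trigonometric Ruijsenaars--Schneider model, Comm. Math. Phys. \textbf{197} (1998), 33--74.

\bibitem{ES} P. Etingof and E. Stoica, Unitary representations of rational Cherednik algebras, Represent. Theory \textbf{13} (2009), 349--370.

\bibitem{FD} L. Feh\'er and H.R. Dullin, Spherical singularities in compactified Ruijsenaars--Schneider systems, arXiv:2604.18023.

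\bibitem{FK} L. Feh\'er and T.J. Kluck, New compact forms of the trigonometric Ruijsenaars--Schneider system, Nuclear Phys. B \textbf{882} (2014), 97--127.

\bibitem{GH} T.F. G\"orbe and M.A. Halln\"as, Quantization and explicit diagonalization of new compactified trigonometric Ruijsenaars--Schneider systems, J. Integrable Syst. \textbf{3} (2018); arXiv:1707.08483.

\bibitem{I} M. Ito, Symmetry classification for Jackson integrals associated with irreducible reduced root systems, Compositio Math. \textbf{129} (2001), 325--340.

\bibitem{Ki} A.A. Kirillov, Jr., On an inner product in modular tensor categories, J. Amer. Math. Soc. \textbf{9} (1996), 1135--1169.

\bibitem{M1} I.G. Macdonald, Orthogonal polynomials associated with root systems, S\'em. Lothar. Combin. \textbf{45} (2000/01), Art. B45a.

\bibitem{M2} I.G. Macdonald, \emph{Affine Hecke Algebras and Orthogonal Polynomials}, Cambridge University Press, Cambridge, 2003.

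\bibitem{M3} I.G. Macdonald, A formal identity for affine root systems, in: \emph{Lie Groups and Symmetric Spaces}, Amer. Math. Soc. Transl. Ser. 2, vol. 210, 2003, pp. 195--211.

\bibitem{MP} R.V. Moody and J. Patera, Cubature formulae for orthogonal polynomials in terms of elements of finite order of compact simple Lie groups, Adv. in Appl. Math. \textbf{47} (2011), 509--535.

\end{thebibliography}

\end{document}
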